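\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark}{Remark}

\title[Minimality for Markoff Surfaces by Rows and Columns]{From Residual Transitivity to Minimality on $p$-adic Markoff Surfaces, by Rows and Columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p>3$ be a prime and let $X_D^\ast$ be the smooth part of the surface $x^2+y^2+z^2=xyz+D$. Jang proved, using $p$-adic flows, that if the automorphism group is transitive on $X_D^\ast(\Z/p\Z)$, then all its orbits in $X_D^\ast(\Z_p)$ are dense, provided that $p^2$ divides $D$ or $D-4$ is a nonzero square modulo $p$. We give a short proof that needs only Hensel's lemma and powers of $2\times2$ matrices. With one further computation, we also remove the condition on $D$ for all $p\geq 11$.
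\end{abstract}
\maketitle

\section{Introduction}

Fix a prime $p>3$ and a parameter $D\in\Z_p$. For $R=\Z_p$ or $R=\Z/p^k\Z$, write $X_D^\ast(R)$ for the set of solutions in $R^3$ of
\[x^2+y^2+z^2=xyz+D\]
at which at least one of $2x-yz$, $2y-xz$, $2z-xy$ is a unit. The three Vieta involutions
\[s_x\colon x\mapsto yz-x,\qquad s_y\colon y\mapsto xz-y,\qquad s_z\colon z\mapsto xy-z,\]
each leaving the other two coordinates alone, generate a group $\Gamma$ acting on these sets. Adding the permutations of coordinates and the changes of two signs gives the full automorphism group $\Aut(X_D^\ast)$ \cite{EH74}.

For $D=0$, transitivity modulo $p$ holds for all large $p$ by the work of Bourgain, Gamburd, and Sarnak \cite{BGS16} and of Chen \cite{Che24}; a recent preprint of Jabara \cite{Jab26} treats every $p\geq5$. Bourgain, Gamburd, and Sarnak announced that this transitivity makes the action on $X_0^\ast(\Z_p)$ \emph{minimal}, meaning that all orbits are dense \cite[\S1.5, Thm.~4]{Gam23}. Jang proved the following more general statement \cite[Thm.~1]{Jan25}.

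\begin{theorem}[Jang]
\label{thm:main}
Let $p>3$, and assume that $D\equiv0\pmod{p^2}$ or $\left(\frac{D-4}{p}\right)=1$. Then transitivity of $\Aut(X_D^\ast)$ on $X_D^\ast(\Z/p\Z)$ implies its minimality on $X_D^\ast(\Z_p)$.
\end{theorem}

Jang's proof is the only complete one that we know of. It computes local expansions of several automorphisms from derivatives of Chebyshev polynomials, and feeds them into a minimality criterion based on the $p$-adic flows of Bell and Poonen \cite{Bel06,Poo14}. Terskii \cite{Ter26} has since extended that criterion to all dimensions and radii.

We give a self-contained proof of Theorem \ref{thm:main} that takes place in the finite rings $\Z/p^k\Z$. It uses no flows, analytic maps, Chebyshev polynomials, or local expansions, and it needs no separate treatment of $p=5$. It applies equally with $\Gamma$ in place of $\Aut(X_D^\ast)$. The same method leads to a statement that appears to be new.

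\begin{theorem}
\label{thm:all-D}
If $p\geq11$, the implication in Theorem \ref{thm:main} holds for every $D\in\Z_p$.
\end{theorem}

\subsection{Proof Sketch}
The solutions modulo $p^k$ above a suitable solution modulo $p$ form a square grid of side $p^{k-1}$, with coordinates $x$ and $y$. The map $s_ys_z$ fixes $x$ and is linear in $(y,z)$.
\begin{enumerate}
\item For all $x$ outside at most one class modulo $p^2$, a power of this linear map has a cycle of length $p^{k-1}$ inside the column of $x$. That cycle is therefore the whole column. The same holds for rows.
\item Every row meets every column, so these rows and columns all lie in one orbit. They cover the grid, except for at most one class modulo $p^2$.
\item If $D-4$ is a nonzero square, we take the grid above $(2,2,2+\sqrt{D-4})$, where nothing is left over. Otherwise, a count modulo $p^2$ shows that every orbit reaches one of these rows or columns.
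\end{enumerate}

Several ingredients are borrowed. From \cite{Jan25} we keep the reduction to one fiber and the use of powers of the companion matrix; Lemma \ref{lem:good} is a qualitative version of the estimates in \cite[\S3]{Jan25}. The count in (3) is Martin's proof \cite{Mar25a} of Chen's divisibility theorem, applied modulo $p^2$ as in \cite[\S5]{Jan25}. Joining points along intersecting conics is the method of \cite{BGS16} modulo $p$. The simplification comes from doing this inside a single fiber, where a comparison of cardinalities replaces the local analysis.

\subsection{Outline of the Paper}
Section \ref{sec:matrix} produces the long cycles and Section \ref{sec:sections} carries out the count modulo $p^2$. Section \ref{sec:grid} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:general}, on which nothing earlier depends, proves Theorem \ref{thm:all-D}.

\subsection{Standing Notations}
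We put $X_k=X_D^\ast(\Z/p^k\Z)$, and $G$ stands for either $\Gamma$ or $\Aut(X_D^\ast)$. The action of $G$ commutes with the reduction maps. To prove minimality it is enough to prove that $G$ is transitive on $X_k$ for every $k\geq2$.

\section{Powers of the Companion Matrix}
\label{sec:matrix}

This section studies the map $s_ys_z$. It fixes $x$ and multiplies the column vector $(y,z)^\top$ by $C(x)^2$, where
\[C(x)=\begin{pmatrix}x&-1\\1&0\end{pmatrix}.\]

\subsection{Good and Bad Numbers}

\begin{definition}
A number $x\in\Z_p$ is \emph{good} if, for some even $n>0$, the matrix $C(x)^n$ is congruent to $I$ modulo $p$ but not modulo $p^2$. Otherwise $x$ is \emph{bad}.
\end{definition}

This depends only on $x$ modulo $p^2$, so it also makes sense in $\Z/p^k\Z$ for $k\geq2$.

\begin{lemma}
\label{lem:good}
\begin{enumerate}[(a)]
\item Every $x\equiv\pm2\pmod p$ is good.
\item Two bad numbers that are congruent modulo $p$ are congruent modulo $p^2$.
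\end{enumerate}
\end{lemma}
\begin{proof}
Write $C=C(x)$, so that $C^2=xC-I$.

(a) Let $x\equiv2\epsilon\pmod p$ with $\epsilon=\pm1$, and put $E=\epsilon C-I$. Then $E^2=(x-2\epsilon)C$, so $p$ divides $E^2$ and $p^2$ divides $E^4$. As $p>3$, it divides $\binom{2p}{2}$ and $\binom{2p}{3}$. Hence
\[C^{2p}=(I+E)^{2p}\equiv I+2pE\pmod{p^2},\]
and the lower left entry of $E$ is $\epsilon$.

(b) Let $x$ be bad. By (a), the reduction of $C$ modulo $p$ has distinct eigenvalues in $\F_{p^2}^\times$, so $C^{p^2-1}\equiv I\pmod p$. Since $x$ is bad, this congruence holds modulo $p^2$. Multiplying by $C$ and taking traces gives
\[x\equiv\tr\bigl(C^{p^2}\bigr)\pmod{p^2}.\]
The right side depends only on $x$ modulo $p$. Indeed, for any matrix $M$ over $\Z_p$,
\[\tr\bigl((C+pM)^m\bigr)\equiv\tr(C^m)+mp\,\tr(C^{m-1}M)\pmod{p^2},\]
and the last term vanishes for $m=p^2$.
\end{proof}

The computation in (a) is the one behind Serre's lifting lemma for $\mathsf{SL}_2(\Z_p)$ \cite[Ch.~IV, \S3.4]{Ser68}.

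\subsection{Long Cycles}

\begin{lemma}
\label{lem:cycle}
Let $k\geq2$ and $\mathbf q=(x,y,z)\in X_k$. Suppose that $x$ is good and $D-x^2$ is a unit. Then the $\Gamma$-orbit of $\mathbf q$ contains $p^{k-1}$ distinct points that have first coordinate $x$ and are congruent to $\mathbf q$ modulo $p$.
\end{lemma}
\begin{proof}
Lift $x,y,z$ to $\Z_p$, and put $C=C(x)$ and $v=(y,z)^\top$. Choose an even $n$ such that $A=C^n$ has the form $I+pB$ with $B\not\equiv0\pmod p$. Since
\[\det(v,Cv)=y^2-xyz+z^2\equiv D-x^2\not\equiv0\pmod p,\]
the vectors $v$ and $Cv$ form a basis modulo $p$. As $B$ commutes with $C$, it would kill both of them if it killed $v$. Thus $Bv\not\equiv0\pmod p$.

For $i\geq1$, the binomial theorem gives $(I+p^iM)^p\equiv I+p^{i+1}M\pmod{p^{i+2}}$. By induction,
\[A^{p^j}v\equiv v+p^{j+1}Bv\pmod{p^{j+2}}\qquad(j\geq0).\]
So, modulo $p^k$, the vector $v$ is fixed by $A^{p^{k-1}}$ but not by $A^{p^{k-2}}$, and its cycle under $A$ has length exactly $p^{k-1}$. The cycle of $\mathbf q$ under $(s_ys_z)^{n/2}$ therefore consists of points of the required kind.
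\end{proof}

\section{Invariant Sets Modulo $p^2$}
\label{sec:sections}

Call a nonempty $G$-invariant set $S\subset X_2$ \emph{thin} if the reduction map $S\to X_1$ is injective. Here we rule out thin sets in the one case where Theorem \ref{thm:main} requires it, following \cite{Mar25a} and \cite[\S5]{Jan25}.

\begin{lemma}
\label{lem:no-thin}
If $D\equiv0\pmod{p^2}$ and $-1$ is not a square modulo $p$, then $X_2$ has no thin subset.
\end{lemma}
\begin{proof}
No point of $X_1$ has a zero coordinate. For instance, $z=0$ gives $x^2+y^2=0$ and hence the singular point $(0,0,0)$. A point of $X_1$ is determined by the nonzero ratios $u=x/z$ and $v=y/z$, because the equation reads $z=(u^2+v^2+1)/(uv)$. Therefore $|X_1|\leq(p-1)^2$.

Let $S\subset X_2$ be nonempty and $\Gamma$-invariant. On $S$ we have, in $\Z/p^2\Z$,
\[\frac{x}{yz}+\frac{y}{zx}+\frac{z}{xy}=1.\]
The involution $s_x$ permutes $S$ and turns $x/(yz)$ into $1-x/(yz)$. So the first fraction sums to $|S|/2$ over $S$, and by symmetry so do the other two. Thus $3|S|/2\equiv|S|\pmod{p^2}$, that is, $p^2$ divides $|S|$. It follows that $|S|>|X_1|$.
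\end{proof}

\section{Rows and Columns}
\label{sec:grid}

We now assemble the three lemmas into a criterion and check it at two explicit points.

\subsection{A Criterion for Minimality}

\begin{proposition}
\label{prop:grid}
Suppose that $G$ is transitive on $X_1$, and let $(a,b,c)\in X_1$ be a point at which $2c-ab$, $D-a^2$, and $D-b^2$ are nonzero. Assume that
\begin{enumerate}[(i)]
\item $a=\pm2$, or
\item $X_2$ has no thin subset.
\end{enumerate}
Then $G$ is minimal on $X_D^\ast(\Z_p)$.
\end{proposition}
\begin{proof}
Fix $k\geq2$ and let $U\subset X_k$ be the fiber above $(a,b,c)$. Since $2c-ab\neq0$, Hensel's lemma shows that every pair $(x,y)\in(\Z/p^k\Z)^2$ lifting $(a,b)$ extends to exactly one point of $U$. Thus $U$ is a grid whose \emph{columns} ($x$ constant) and \emph{rows} ($y$ constant) have $p^{k-1}$ points each. Call a column or row good if its constant coordinate is good, and let $W$ be the union of all good columns and rows.

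By Lemma \ref{lem:cycle}, each good column lies in one $\Gamma$-orbit. Exchanging the roles of $x$ and $y$, so does each good row. Good columns and good rows both exist by Lemma \ref{lem:good}(b), and every column meets every row. Hence $W$ lies in one $\Gamma$-orbit.

It remains to see that every $G$-orbit $O\subset X_k$ meets $W$. It meets $U$, by transitivity on $X_1$. In case (i) this is enough, since $W=U$ by Lemma \ref{lem:good}(a).

In case (ii), the image of $O$ in $X_2$ is not thin, so $O$ contains two points that are congruent modulo $p$ but not modulo $p^2$. After applying one element of $G$ to both, we may assume that they lie in $U$. By the uniqueness in Hensel's lemma, they differ modulo $p^2$ in the coordinate $x$ or in the coordinate $y$. By Lemma \ref{lem:good}(b), one of the two values of that coordinate is good. The corresponding point lies in $W$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

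Suppose first that $D-4\equiv\delta^2\not\equiv0\pmod p$. The point $(a,b,c)=(2,2,2+\delta)$ lies in $X_1$, with $2c-ab=2\delta$ and $D-a^2=D-b^2=\delta^2$. Proposition \ref{prop:grid}(i) applies.

Otherwise $D\equiv0\pmod{p^2}$ and $-4$ is not a square modulo $p$, so Lemma \ref{lem:no-thin} excludes thin sets. The point $(a,b,c)=(3,3,3)$ lies in $X_1$, with $2c-ab=-3$ and $D-a^2=D-b^2=-9$. Proposition \ref{prop:grid}(ii) applies. \qed

\section{Generalizations}
\label{sec:general}

In the remaining cases, Proposition \ref{prop:grid} leaves thin sets as the only obstruction; it is the obstruction described in \cite[\S7.1]{Jan25}. We exclude it by computing two sums over a thin set in two ways. Throughout this section $G=\Aut(X_D^\ast)$, and
\[e=4-D,\qquad w=x^2-4,\qquad \kappa=\frac{x^2-D}{x^2-4}=1+\frac ew.\]

\subsection{Two Identities on Invariant Sets}

Reducing orbit sums to sums in a single coordinate is a technique of Martin \cite{Mar25b}. We need two small instances, modulo $p^2$.

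\begin{lemma}
\label{lem:identities}
Let $S\subset X_2$ be a $G$-invariant set on which $w$ is a unit. Then the functions
\[f_1=x^2-2\kappa,\qquad f_2=x^2\kappa(3\kappa-x^2)\]
both sum to zero over $S$, in $\Z/p^2\Z$.
\end{lemma}
\begin{proof}
Fix $x$, and write $\langle\,\cdot\,\rangle$ for summation over the points of $S$ with this first coordinate. These points are permuted by $s_z$, which gives $2\langle y^jz\rangle=x\langle y^{j+1}\rangle$. They are also permuted by the exchange of $y$ and $z$. Now sum the equation $y^2+z^2-xyz=-w\kappa$, first as it stands and then multiplied by $x^2y^2+xyz$. After division by $-w/2$, the results are
\[\langle y^2\rangle=2\kappa\langle1\rangle,\qquad x^2\langle y^4\rangle=3\kappa x^2\langle y^2\rangle=6\kappa^2x^2\langle1\rangle.\]
Substitute these in the symmetry relations $\sum_Sx^2=\sum_Sy^2$ and $\sum_Sx^2y^4=\sum_Sx^4y^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all-D}}

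Let $p\geq11$ and suppose that $G$ is transitive on $X_1$. By Theorem \ref{thm:main}, we may assume that $\left(\frac{D-4}{p}\right)\neq1$. We use the standard count of points on a conic: if $a\neq\pm2$ and $a^2\neq D$ in $\F_p$, then exactly $p-\left(\frac{a^2-4}{p}\right)$ points of $X_1$ have $x=a$. In particular $|X_1|>6$.

\emph{Reduction to thin sets.} If $D\equiv d^2\not\equiv0\pmod p$, the permutations of $(\pm d,0,0)$ form an orbit of six points, contrary to transitivity. So $D$ is zero or a nonsquare modulo $p$, and consequently $D-4$ is a nonsquare. No point of $X_1$ has $x=\pm2$, since this would give $(y\mp z)^2=D-4$. None has $x^2=D$ either: if $p\mid D$, then $p\equiv3\pmod4$, and $x\neq0$ as in Lemma \ref{lem:no-thin}. Thus, after a permutation of coordinates, any point of $X_1$ can serve as $(a,b,c)$ in Proposition \ref{prop:grid}. It suffices to derive a contradiction from a thin set $S$.

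\emph{Sums over $S$.} By transitivity, $S\to X_1$ is bijective. By Lemma \ref{lem:cycle} with $k=2$, the first coordinate of every point of $S$ is bad.

Consider the numbers $t=\zeta+\zeta^{-1}$, where $\zeta\in\overline{\Q}_p\setminus\{\pm1\}$ satisfies $\zeta^n=1$ for $n=p-1$ or $n=p+1$. They lie in $\Z_p$ and represent each class other than $\pm2$ modulo $p$ once. They are bad, because $C(t)^m\equiv I\pmod p$ forces $\zeta^m=1$ and so $C(t)^m=I$. By Lemma \ref{lem:good}(b), every first coordinate in $S$ is therefore one of these $t$ modulo $p^2$. By the conic count, each $t$ occurs $n$ times, except that $t=0$ does not occur when $p\mid D$. Hence, for $f\in\Z_p[w,w^{-1}]$ viewed as a function of $x$,
\begin{equation}
\label{eqn:L}
\sum_Sf\equiv L(f):=\sum_{n=p\pm1}\frac n2\sum_{\zeta^n=1,\ \zeta\neq\pm1}f(\zeta+\zeta^{-1})\pmod{p^2},
\end{equation}
provided that $p\nmid D$ or that $f$ vanishes at $x=0$.

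Here $w=(\zeta-\zeta^{-1})^2$. For $f=w^2,\,w,\,1,\,w^{-1},\,w^{-2}$, the inner sums are respectively
\[6n,\qquad-2n,\qquad n-2,\qquad-\frac{n^2-4}{24},\qquad\frac{(n^2-4)(n^2+44)}{5760}.\]
The first three follow by expanding in powers of $\zeta$. The last two are the case $m=n/2$ of the classical formulas (see \cite{BY02} for such sums)
\[\sum_{j=1}^{m-1}\csc^2\frac{\pi j}{m}=\frac{m^2-1}{3},\qquad\sum_{j=1}^{m-1}\csc^4\frac{\pi j}{m}=\frac{(m^2-1)(m^2+11)}{45}.\]
The corresponding values of $L$ modulo $p^2$ are
\[6,\qquad-2,\qquad1-2p,\qquad\frac{p}{24},\qquad-\frac{17p}{1920}.\]
Since $f_1=w+2-2e\,w^{-1}$ and
\[f_2=-w^2-(5+e)w-(4+2e)+(3e^2+8e)w^{-1}+12e^2w^{-2},\]
we obtain
\[L(f_1)\equiv-\frac{p}{12}(e+48),\qquad L(f_2)\equiv\frac{p}{480}(9e^2+2080e+3840)\pmod{p^2}.\]

\emph{The contradiction.} As $f_2$ vanishes at $x=0$, Lemma \ref{lem:identities} and \eqref{eqn:L} show that $p$ divides $9e^2+2080e+3840$.

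If $p\mid D$, then $e\equiv4\pmod p$, so $p$ divides $12304=2^4\cdot769$. This is impossible, because $p\equiv3\pmod4$ while $769$ is a prime congruent to $1$ modulo $4$.

If $p\nmid D$, then \eqref{eqn:L} applies to $f_1$ as well and gives $e\equiv-48\pmod p$. So $p$ divides $-75264=-2^9\cdot3\cdot7^2$, which contradicts $p\geq11$. \qed

\begin{remark}
Theorem \ref{thm:all-D} fails for $p=7$. Take $D=3$, and note that $\sqrt2\in\Z_7$. Permutations and double sign changes of $(0,1,\sqrt2)$ and $(1,\sqrt2,\sqrt2)$ give a well-known finite orbit (see \cite[\S7.2]{Jan25}), so the action is not minimal. The $36$ points of this orbit are distinct modulo $7$, and the conic count gives $|X_1|=36$. So the action on $X_1$ is transitive.
\end{remark}

\end{document}
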